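\documentclass{amsart}
\usepackage{amssymb}
\usepackage{cleveref}
\title{The Adams-Novikov 2-line in the algebraic K-theory of complex bordism.}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}[prop]{Lemma}
\newtheorem{definition-proposition}[prop]{Definition-Proposition}
\newtheorem{theorem}[prop]{Theorem}
\newtheorem{corollary}[prop]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[prop]{Definition}
\newtheorem{observation}[prop]{Observation}

\DeclareMathOperator{\THH}{THH}
\DeclareMathOperator{\TC}{TC}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tot}{Tot}
\DeclareMathOperator{\fil}{fil}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\fib}{fib}
\newcommand{\can}{\mathrm{can}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\ab}{\bar{\alpha}}

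\begin{document}

\begin{abstract}
We study which elements of the stable homotopy groups of spheres are detected by the algebraic $K$-theory and the topological cyclic homology of $MU$. We calculate the kernel of the map from the Adams-Novikov $2$-line to the syntomic cohomology of $MU$. At the prime $2$ it is spanned by the products of $\eta$ with the generators of the $1$-line in internal degrees $8,12,16,\dots$, and at odd primes it vanishes. It follows that $K(MU)$ and $K(BP)$ detect all Kervaire classes, Mahowald's classes $\eta_j$ for $j\geq 4$, and every divided $\beta$-element which survives to homotopy. This answers a question of Hahn in Adams-Novikov filtration $2$. We also show that the pattern does not continue on the $3$-line: the $3$-primary Greek letter element $\gamma_1$ maps to zero in $\TC(MU)$.
\end{abstract}
\maketitle

\tableofcontents

\section{Introduction.}

The algebraic $K$-theory of a ring remembers part of the stable homotopy groups of spheres. Quillen \cite{Qui} showed that the image of the $J$-homomorphism in degrees $4k-1$ injects into $K_*(\ZZ)$, and Mitchell \cite{Mit} showed that $K(\ZZ)$ sees nothing of chromatic height greater than one. At the other extreme, the trace $K(\Sph)\to \THH(\Sph)=\Sph$ splits the unit map, so the $K$-theory of the sphere spectrum sees everything.

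The complex bordism spectrum $MU$ lies between $\Sph$ and $\ZZ$. Its homotopy groups detect no element of $\pi_*\Sph$ of positive degree, but it has nontrivial localizations at all heights, and one expects $K(MU)$ to detect a great deal. Hahn asked which elements of $\pi_*\Sph$ are detected by $\TC(MU)$. The question is recorded by Devalapurkar, Hahn, Lee and Yuan in \cite[\S 3]{DHLY}, who approach it, for $BP$, through the map from the Adams-Novikov $E_2$-term to syntomic cohomology. They determine that map on the $0$-line and the $1$-line, where it is injective, and then turn to conjectures. Earlier detection results at height two were obtained at primes $p\geq 5$ and modulo $(p,v_1)$, by Ausoni and Rognes \cite{AR} for the Adams summand and by Angelini-Knoll \cite{AK} for the iterated $K$-theory of finite fields.

This paper settles the case of the $2$-line.\footnote{At $p=2$ this line contains the classes detecting $\eta^2$, $\nu^2$, $\sigma^2$ and the other elements of Kervaire invariant one. Most of the work is needed only for that prime.} Write
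\[ U:\Ext^{s,2w}\longrightarrow H^s(\ZZ_p(w)(MU)) \]
for the map from the $p$-complete Adams-Novikov $E_2$-term to the syntomic cohomology of Hahn, Raksit and Wilson \cite{HRW}, and write $\ab_k$ for a generator of $\Ext^{1,2k}$. The argument and its results run as follows.
\begin{itemize}
\item \Cref{sec units} concerns units in ring spectra. B\"okstedt and Waldhausen \cite{BW} and Schlichtkrull \cite{Sch} showed that the trace of a unit $1+x$ is $\eta x$. Proposition \ref{prop eta} makes this coherently natural in a stable range, so that it can be applied to a cosimplicial ring spectrum.
\item \Cref{sec review} recalls what we need about the Adams-Novikov $E_2$-term and the motivic filtration.
\item Theorem \ref{thm low degree} calculates the syntomic cohomology of each smash power $R$ of $MU$, relative to $\ZZ$, in cohomological degrees at most one. In weight $w\geq 3$ it is a copy of $\pi_{2w-2}R\otimes\ZZ_p$ in degree one, consisting of units. The reason is that Frobenius acts in a strictly triangular way on the filtration coming from the Whitehead tower of $R$. For the spectrum $\TC$ this device is well known \cite{Brun}, \cite[Appendix A]{AMMN}, \cite[\S 4]{AKB}. In \cref{sec appendix} we make it compatible with the motivic filtration.
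\item Proposition \ref{prop upper} combines these results with descent along $\Sph\to MU$, a method proposed by Rognes \cite{Rog} and established for $K$ and $\TC$ by Dundas and Rognes \cite{DR}. The obstruction to detection on the $2$-line turns out to be a class on the $1$-line, and it contributes its product with $\eta$.
\item Theorem \ref{main thm} is the main result. \emph{The kernel of $U$ on $\Ext^{2,2w}$ is the group of order two generated by $\eta\ab_{w-1}$ if $p=2$ and $w\geq 5$ is odd, and it is zero in all other cases.} Corollary \ref{main cor} gives the consequences for homotopy groups, for both $MU$ and $BP$.
\item Theorem \ref{thm 3-line} shows that there is no such result on the $3$-line. At every odd prime $\alpha_1\beta_1$ maps to zero in $\TC(MU)$, and at $p=3$ so does $\gamma_1$.
\end{itemize}

We do not determine the kernel on the lines above the second, so Hahn's question remains open there. Our statements about $E_2$-terms are for $MU$; for $BP$ we make statements only about homotopy groups. Throughout, $p$ is a fixed prime, $\TC$ is $p$-completed, $\TT$ is the circle group, and $H^q=\pi_{-q}$.

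\section{Units and their traces.}\label{sec units}

Let $R$ be a connective ring spectrum and let $m\geq 3$. Write $G$ for the $(m-1)$-connected cover of $GL_1R$, so that $x\mapsto 1+x$ identifies $\pi_iR$ with $\pi_iG$ for $i\geq m$. The inclusion of rank one modules gives a natural map $\Sigma^\infty BG\to K(R)$, which factors through $K(\Sph[G])$. We write $[1+x]\in K_{i+1}(R)$ for the resulting classes. We write $\sigma:\pi_iR\to\pi_{i+1}\THH(R)$ for the operator given by the circle action.

\begin{lemma}\label{lem sigma}
If $\pi_{m+1}R=0$ and $x\in\pi_mR$, then the trace of $[1+x]$ in $\pi_{m+1}\THH(R)$ is $\pm\sigma x$.
\end{lemma}
\begin{proof}
By naturality we may calculate in $\THH(\Sph[G])=\Sigma^\infty_+LBG$, where the trace is induced by the inclusion of constant loops $BG\to LBG$. By the Freudenthal theorem, the reduced stable homotopy of $LBG$ in degree $m+1$ is $\pi_{m+1}G\oplus\pi_{m+1}BG$, and the first summand is zero. So it suffices to compare the two classes after applying the evaluation map $LBG\to BG$. Up to sign, both become the class adjoint to $1+x$.
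\end{proof}

Now let $R$ be an $E_\infty$-ring, and put $g=\tau_{\geq m}gl_1R$, so that $G=\Omega^\infty g$. The maps $g\leftarrow\Sigma^\infty G\to R$ give a natural equivalence $\tau_{\leq 2m-2}\,g\simeq\tau_{[m,2m-2]}R$.

\begin{prop}\label{prop eta}
The composite
\[ \Sigma^\infty BG\to K(R)\to\THH(R)\to R\to\tau_{\leq 2m-2}R \]
is equivalent, as a natural transformation of functors of $R$, to the composite
\[ \Sigma^\infty BG\to\Sigma g\xrightarrow{\ \eta\ }g\to\tau_{\leq 2m-2}\,g\simeq\tau_{[m,2m-2]}R\to\tau_{\leq 2m-2}R. \]
\end{prop}
\begin{proof}
The first composite factors through the corresponding map $\Sigma^\infty BG\to\Sph[G]$ for the ring $\Sph[G]$. That map is natural in an arbitrary $m$-connective spectrum $g$. Comparison with $g=0$ shows that it lands naturally in $\Sigma^\infty G$. After truncation, the Freudenthal theorem turns it into a natural transformation $\theta:\Sigma g\to\tau_{\leq 2m-2}\,g$.

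The category of $m$-connective spectra is freely generated under sifted colimits by the finite sums of copies of $S^m$. The functor $g\mapsto\Sigma g$ preserves sifted colimits, so $\theta$ is determined by its restriction to these sums. There both functors are additive, and the source is a shift of the functor corepresented by $S^m$. By the Yoneda lemma, $\theta$ is classified by an element of $\pi_{m+1}\tau_{\leq 2m-2}S^m=\{0,\eta\}$.

Schlichtkrull's theorem \cite{Sch} says that, for a commutative ring spectrum, the composite $BGL_1R\to\Omega^\infty K(R)\to\Omega^\infty R$ is multiplication by $\eta$ followed by the inclusion of $GL_1R$. Applied to $\Sph[\Omega^\infty S^m]$, it shows that the element is $\eta$.
\end{proof}

\section{Review of the Adams-Novikov $E_2$-term and of syntomic cohomology.}\label{sec review}

\subsection{The first two lines.}\label{sec anss}
Put $\Ext^{s,t}=\Ext^{s,t}_{MU_*MU}(MU_*,MU_*)\otimes\ZZ_p$. The class $\eta\in\Ext^{1,2}$ satisfies $2\eta=0$. The following facts are in \cite{MRW}, \cite{Shi} and \cite[Chapter 5]{Rav}. Each group $\Ext^{1,2k}$ is cyclic, with a generator $\ab_k$. The $2$-line is the direct sum of $\eta\Ext^{1,*}$ and the subgroup spanned by the divided $\beta$-elements. For $w\leq 2$ the group $\Ext^{2,2w}$ vanishes, except that $\eta^2$ generates $\Ext^{2,4}$ when $p=2$. Moreover, when $p=2$:
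\begin{itemize}
\item for odd $k$, the class $\ab_k$ is the Bockstein of $v_1^k\in\Ext^{0}(MU_*/2)$;
\item $\eta\ab_2=0$, while $\eta^s\ab_k\neq 0$ for all $s\geq0$ and all $k\geq1$ other than $2$;
\item a generator $\rho_{8n-1}$ of the image of $J$ in $\pi_{8n-1}\Sph$ is detected by a generator of $\Ext^{1,8n}$.
\end{itemize}

\subsection{The motivic filtration.}\label{sec hrw}
A map of $E_\infty$-rings $A\to B$ is \emph{evenly faithfully flat}, or \emph{eff}, if for every even $E_\infty$-$A$-algebra $C$ the ring $C\otimes_AB$ is even, with homotopy faithfully flat over $\pi_*C$. These maps are closed under composition and base change. We call an eff map with even target a \emph{cover}. We use the following results of \cite{HRW}.
\begin{enumerate}
\item\label{h1} The even filtration of $A$ is the limit of $\tau_{\geq 2*}B$ over all even $E_\infty$-$A$-algebras $B$. There are variants for $A^{h\TT}$, $A^{t\TT}$ and $\TC$, and all of them satisfy descent along eff maps. In particular, if $B^\bullet$ is the \v{C}ech nerve of a cover, then $\gr^iA[-2i]$ is the cochain complex $\pi_{2i}B^\bullet$.
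\item\label{h2} The maps $\Sph\to MU$ and $\THH(\Sph[z])\to\Sph[z]$ are eff. So is $\THH(S/k)\to S$, when $k$ and $S$ are even and $\pi_*S$ is polynomial over $\pi_*k$. If $S\to Y$ is a map of even $E_\infty$-rings inducing a surjection of polynomial $\ZZ$-algebras with kernel $I$, then $\THH(Y/S)$ is even. Its homotopy is flat over $\pi_*Y$, being filtered by the divided powers of $I/I^2$.
\item\label{h3} Suppose that $R$ is connective and $MU_*R$ is an even polynomial algebra over $\ZZ$ or $\ZZ_{(p)}$. Then $\THH(R)$ has a connective cover in cyclotomic $E_\infty$-rings. The motivic filtration on $\TC(R)$ is complete and exhaustive. It is naturally the fiber of a map $\varphi-\can$ between the $p$-completed filtrations on $\THH(R)^{h\TT}$ and $\THH(R)^{t\TT}$.
\end{enumerate}
We write $\ZZ_p(w)(R)=\gr^w\TC(R)[-2w]$. This complex has no cohomology in negative degrees. The even filtration of $\Sph$ is $\Tot\tau_{\geq 2*}MU^{\otimes\bullet+1}$, so the unit map gives $U_R:\Ext^{s,2w}\to H^s(\ZZ_p(w)(R))$. The trace $\TC(\Sph)\to\THH(\Sph)^\wedge_p=\Sph_p^\wedge$ gives a retraction $r$ of $U_\Sph$. We abbreviate $U_{MU}$ to $U$.

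\begin{observation}\label{obs trunc}
Since $\gr^i\TC(R)$ is $2i$-truncated, $\TC(R)/\fil^w$ is $(2w-2)$-truncated. This has two consequences. A map from a $(2w-1)$-connective spectrum to $\TC(R)$ lifts to $\fil^w$, uniquely up to contractible choice. Also, $\pi_{2w-2}\fil^w\TC(R)\to\pi_{2w-2}\TC(R)$ is injective. The same holds for the even filtrations of $\Sph$ and of even ring spectra.
\end{observation}

\section{Syntomic cohomology in degrees zero and one.}\label{sec low}

\begin{definition}
An $E_\infty$-ring $R$ is \emph{polynomial} if $\pi_*R$ is a polynomial $\ZZ$-algebra on generators of positive even degree, finitely many in each degree. For $R$ polynomial, and for $R=\Sph$, we put
\[ F_w(R)=\fib\big(\ZZ_p(w)(R)\to\ZZ_p(w)(\ZZ)\big). \]
\end{definition}
The examples we need are $\ZZ$ and the smash powers of $MU$. In this section $w\geq 3$.

\subsection{The unit classes.}
\begin{definition-proposition}\label{def u}
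For polynomial $R$ there is a natural map
\[ u_R:(\pi_{2w-2}R\otimes\ZZ_p)[-1]\longrightarrow F_w(R) \]
which on $H^1$ sends $x$ to the class of $[1+x]$. For $R=MU^{\otimes\bullet+1}$, the totalization of the composite
\begin{equation}\label{eq composite}
(\pi_{2w-2}R\otimes\ZZ_p)[-1]\to F_w(R)\to\gr^w\THH(R)^\wedge_p[-2w]\to\pi_{2w}R\otimes\ZZ_p
\end{equation}
induces multiplication by $\eta$ from $\Ext^{1,2w-2}$ to $\Ext^{2,2w}$.
\end{definition-proposition}
\begin{proof}
Take $m=2w-2\geq 4$ in \cref{sec units}. By Observation \ref{obs trunc}, the map $\Sigma^\infty BG\to\TC(R)$ lifts naturally to $\fil^w$. Its projection to $\gr^w$ factors naturally through $\tau_{\leq 2w}\Sigma^\infty BG$. This truncation is $\Sigma^{2w-1}H\pi_{2w-2}R$, because $\pi_{2w-1}R=0$. It vanishes for $R=\ZZ$, so we obtain a map to $F_w(R)$. We define $u_R$ by $p$-completing the source.

Since $2w\leq 2m-2$, Proposition \ref{prop eta} shows that \eqref{eq composite} is induced by the lift of $\eta:\Sigma\tau_{\geq 2w-2}R\to R$ to $\tau_{\geq 2w}R$. That lift is unique up to contractible choice. Hence for $R=MU^{\otimes\bullet+1}$ it is multiplication by the lift of $\eta$ to $\pi_1\Tot\tau_{\geq 2}MU^{\otimes\bullet+1}$. On associated graded objects, this is multiplication by $\eta\in\Ext^{1,2}$.
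\end{proof}

\subsection{Frobenius and the Whitehead filtration.}\label{sec rees}
Fix a polynomial $R$. Its Rees algebra $\tilde R=\bigoplus_{j\in\ZZ}\tau_{\geq 2j}R$ is a graded $E_\infty$-algebra over $\Sph[z]$, where $z$ has grading $-1$ and homotopical degree $0$. We have $\pi_*\tilde R=\ZZ[z,x_1,x_2,\dots]$. The quotient $\bar R=\tilde R/z$ has $\Sigma^{2j}H\pi_{2j}R$ in grading $j$.

The ring $A=\THH(\tilde R/\Sph[z])$ is a graded cyclotomic $E_\infty$-ring.\footnote{This means that Frobenius consists of equivariant, multiplicative maps $A_j\to A_{pj}^{tC_p}$, as in \cite[Appendix A]{AMMN}. Here $\varphi(z)=z^p$.} It satisfies
\[ A_0=\THH(R),\qquad A/z=\THH(\bar R),\qquad (A/z)_0=\THH(\ZZ). \]
The next proposition is proved in \cref{sec appendix}.

\begin{prop}\label{prop cover}
There is a connective graded cyclotomic cover of $A$ whose \v{C}ech nerve $C^\bullet$ has homotopy flat over $\ZZ[z]$. The cochain complexes
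\[ E_j(i)=\pi_{2i}C_j^\bullet,\qquad D_j(i)=E_j(i)/zE_{j+1}(i) \]
have the following properties.
\begin{enumerate}
\item[(a)] $D_j(i)$ is acyclic if $j<0$ or $i<j$. For $j\geq0$, $D_j(j)$ is quasi-isomorphic to $\pi_{2j}R$ in degree $0$. Each group $H^q(D_j(i))$ is finitely generated.
\item[(b)] $H^0(D_j(i))=0$ for $i>j$, and $\sigma:\pi_{2j}R\to H^1(D_j(j+1))$ is injective for $j\geq 1$.
\item[(c)] $E_j(i)$ is acyclic if $i<j$.
\item[(d)] The canonical maps $\gr^i\THH(R)[-2i]\to E_0(i)$ and $\gr^i\THH(\ZZ)[-2i]\to D_0(i)$ are equivalences.
\end{enumerate}
\end{prop}

\begin{theorem}\label{thm low degree}
Let $R$ be polynomial and let $w\geq 3$. Then $H^qF_w(R)=0$ for $q\leq 0$, and $u_R$ induces an isomorphism $\pi_{2w-2}R\otimes\ZZ_p\cong H^1F_w(R)$.
\end{theorem}
\begin{proof}
For $j\geq0$ consider the cochain complexes
\[ N_j=\pi_{2w}\big((C^\bullet_j)^{h\TT}\big)^\wedge_p,\qquad \Delta_j=\pi_{2w}\big((C^\bullet_j)^{t\TT}\big)^\wedge_p. \]
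Since $C^\bullet$ is even and connective, the Tate spectral sequence gives $\Delta_j$ a complete decreasing filtration with quotients $E_j(i)^\wedge_p$ for $i\geq 0$. The map $\can$ identifies $N_j$ with the part where $i\geq w$. By flatness, multiplication by $z$ embeds $N_{j+1}$ in $N_j$ and $\Delta_{j+1}$ in $\Delta_j$.

Frobenius maps $N_j$ to $\Delta_{pj}$ \cite[Lemma II.4.2]{NS}. The maps $\varphi_j=z^{(p-1)j}\varphi:N_j\to\Delta_j$ commute with the embeddings, so the complexes
\[ Z_j=\fib(\varphi_j-\can:N_j\to\Delta_j) \]
form a decreasing filtration of $Z_0$. By (d) and completeness, the canonical maps $\ZZ_p(w)(R)\to Z_0$ and $\ZZ_p(w)(\ZZ)\to Z_0/Z_1$ are equivalences. Therefore $Z_1\simeq F_w(R)$. By (c) and completeness, the homotopy limits of the $N_j$ and of the $\Delta_j$ vanish, and so does that of the $Z_j$.

Let $j\geq 1$. Then $pj\geq j+1$, so $\varphi_j$ induces zero from $N_j/N_{j+1}$ to $\Delta_j/\Delta_{j+1}$. Thus $Z_j/Z_{j+1}\simeq M_j[-1]$, where $M_j$ is the cokernel of $\can$ on these quotients. The complex $M_j$ has a finite filtration with quotients $D_j(i)^\wedge_p$ for $0\leq i\leq w-1$. The first boundary map of this filtration comes from the first differential in the Tate spectral sequence. On a class coming from $\pi_{2j}R$ it is therefore $\pm\sigma$, since $\eta$ annihilates such a class. There are three cases.
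\begin{itemize}
\item If $j\geq w$, then $M_j$ is acyclic by (a). Hence $Z_w\simeq0$.
\item If $j=w-1$, then $M_j\simeq\pi_{2w-2}R\otimes\ZZ_p$ by (a).
\item If $1\leq j\leq w-2$, then by (a) and (b) the group $H^0M_j$ embeds in the kernel of $\sigma:\pi_{2j}R\otimes\ZZ_p\to H^1(D_j(j+1))\otimes\ZZ_p$. This kernel is zero.
\end{itemize}
So $Z_1/Z_{w-1}$ has cohomology only in degrees at least $2$, and $Z_{w-1}\simeq(\pi_{2w-2}R\otimes\ZZ_p)[-1]$. This proves the vanishing statement. It also gives an isomorphism $b:\pi_{2w-2}R\otimes\ZZ_p\to H^1F_w(R)$.

It remains to compare $b$ with $u_R$. The trace of $b(x)$ comes from $H^1(E_{w-1}(w)^\wedge_p)$, and its image in $H^1(D_{w-1}(w)^\wedge_p)$ is $\pm\sigma x$, again by the description of the first boundary map. The map between these two groups is injective, because $E_w(w)\simeq D_w(w)$ has no $H^1$ by (a) and (c). Hence the trace of $b(x)$ in $H^1(\gr^w\THH(R)^\wedge_p[-2w])$ is $\pm\sigma x$.

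Rationally $\sigma$ is the de Rham differential of a polynomial algebra, so it is injective in positive degrees. The trace is therefore injective on $H^1F_w(R)$. By Lemma \ref{lem sigma}, the trace of $u_R(x)$ is also $\pm\sigma x$. So $u_R=\pm b$ on $H^1$.
\end{proof}

\section{The kernel on the $2$-line.}\label{sec kernel}

\subsection{An upper bound from descent.}
\begin{lemma}\label{lem descent}
The map $\ZZ_p(w)(\Sph)\to\Tot\ZZ_p(w)(MU^{\otimes\bullet+1})$ is an equivalence.
\end{lemma}
\begin{proof}
By item \eqref{h3} of \cref{sec hrw}, it suffices to prove this for the filtrations on $\THH^{h\TT}$ and on $\THH^{t\TT}$. Give $MU$ the trivial circle action. By eff descent along $\Sph\to MU$, we may first tensor the augmented cosimplicial ring $\THH(MU)^{\otimes\bullet+1}$ with $MU^{\otimes b+1}$, for a fixed $b\geq0$. The result is the \v{C}ech nerve of $MU^{\otimes b+1}\to\THH(MU)\otimes MU^{\otimes b+1}$. This map has an equivariant $E_\infty$ retraction, given by $\THH(MU)\to MU$ and multiplication. So its \v{C}ech nerve is split, and every functor carries it to a limit diagram.
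\end{proof}

\begin{prop}\label{prop upper}
The kernel of $U$ on $\Ext^{2,2w}$ is contained in $\eta\Ext^{1,2w-2}$.
\end{prop}
\begin{proof}
For $w\leq 2$ this is clear from \cref{sec anss}, so let $w\geq 3$. Suppose that $U(x)=0$. Then $U_\Sph(x)$ maps to zero in $H^2(\ZZ_p(w)(\ZZ))$, so it lifts to some $y\in H^2F_w(\Sph)$. The image of $y$ in $H^2F_w(MU)$ is the boundary of a class in $H^1(\ZZ_p(w)(\ZZ))$. After subtracting from $y$ the boundary of that same class, we may assume that $y$ maps to zero in $H^2F_w(MU)$.

Let $Q^\bullet$ be the cofiber of $u_R$ for $R=MU^{\otimes\bullet+1}$. By Lemma \ref{lem descent} we have an exact sequence
\[ \Ext^{1,2w-2}\xrightarrow{\ \Tot u\ }H^2F_w(\Sph)\longrightarrow H^2(\Tot Q^\bullet). \]
By Theorem \ref{thm low degree}, each $Q^a$ has cohomology only in degrees at least $2$. So $H^2(\Tot Q^\bullet)$ injects into $H^2(Q^0)$, where $y$ maps to zero. Hence $y=(\Tot u)(\alpha)$ for some $\alpha\in\Ext^{1,2w-2}$.

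The retraction $r$ is the totalization of the maps $\ZZ_p(w)(R)\to\pi_{2w}R\otimes\ZZ_p$. Definition-Proposition \ref{def u} now gives $x=rU_\Sph(x)=\eta\alpha$.
\end{proof}

\subsection{The multiples of $\eta$.}
In this subsection $p=2$.

\begin{prop}\label{prop odd}
If $k$ is odd, then $U(\eta\ab_k)\neq0$.
\end{prop}
\begin{proof}
We show that $U_\ZZ(\eta\ab_k)\neq 0$. By \cite{HRW}, $\ZZ_2(w)(\ZZ)$ is the usual syntomic cohomology of $\ZZ_2$. It has a multiplicative comparison map to the Galois cohomology of $\QQ_2$ with coefficients $\ZZ_2(w)$, given in weight one by Kummer theory \cite[\S 8]{BL}.

The class $\eta$ maps to $[-1]$ in $K_1$, and so to the Kummer class $(-1)$. Since $\eta$ is the Bockstein of $v_1$, the class $v_1$ maps to the nonzero element of $H^0(\QQ_2;\ZZ/2)$. By the Leibniz rule, $\ab_k\equiv v_1^{k-1}\eta$ modulo $2$. Therefore $\eta\ab_k$ maps to $(-1)\cup(-1)\in H^2(\QQ_2;\ZZ/2)$. This is nonzero, because $-1$ is not a sum of two squares in $\QQ_2$.
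\end{proof}

\begin{prop}\label{prop even}
If $k\geq 4$ is even, then $U(\eta\ab_k)=0$. Moreover, for $n\geq1$, the class $\eta\rho_{8n-1}$ maps to zero in $K_{8n}(MU)$, and $\eta\ab_{4n+2}$ supports a nonzero $d_3$.
\end{prop}
\begin{proof}
Let $X$ be the $2$-cell complex $S^{8n-1}\cup_{\eta^3}e^{8n+3}$, and let $Y=\Sigma X$. Since $\pi_{8n+3}BO=0$, a generator of $\pi_{8n}BO$ extends to a map $\xi:Y\to BO$. Let $f\in\pi_0(DX)$ be its image under the $J$-homomorphism, where $D$ denotes the Spanier-Whitehead dual. On the bottom cell of $X$, $f$ restricts to $\rho_{8n-1}$.

Let $c\in\pi_0(DY\otimes K(\Sph))$ be the class of $Y\to BO\to BGL_1\Sph\to\Omega^\infty K(\Sph)$. Waldhausen \cite[\S 3]{Wal} proved that the map $BO\to\Omega^\infty K(\Sph)$ factors up to homotopy through the unit map $\Omega^\infty\Sph\to\Omega^\infty K(\Sph)$. So $c$ is the image of its own trace under the unit map. That trace is $\eta f$, by Proposition \ref{prop eta} with $m=8n-1$, which applies because $\dim Y\leq 2m-2$.

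On the other hand, the reduced group $MU^0(X)$ is zero, as $X$ has only odd cells. So $Y\to BGL_1MU$ is null, and $c$ maps to zero in $K(MU)$. Thus $\eta f$ maps to zero in $\pi_0(DY\otimes K(MU))$. Restriction to the bottom cell gives the claim about $\eta\rho_{8n-1}$.

The attaching map $\eta^3$ has Adams-Novikov filtration $3$, so the Adams-Novikov $E_2$-term of $DX$ is a sum of two shifted copies of $\Ext$. The class $f$ has filtration one. It is represented by a pair $(a,b)\in\Ext^{1,8n}\oplus\Ext^{1,8n+4}$ in which $a$ is a generator. This pair is a permanent cycle, and $d_3$ joins the two cells by $\eta^3$, so $d_3b=\eta^3a$. Hence $d_3(\eta b)=\eta^4a\neq0$. In particular $\eta b\neq 0$, so $b$ is also a generator. This proves the claim about $d_3$.

Finally, filter $DY$ by $\Tot\tau_{\geq 2*}(DY\otimes MU^{\otimes\bullet+1})$, and tensor with $\fil^*\TC(MU)$ over $\fil^*\Sph$. The associated graded object is a sum of two shifted copies of $\gr^*\TC(MU)$, and its $i$th piece is $2i$-truncated. As in Observation \ref{obs trunc}, $\pi_0\fil^1$ injects into $\pi_0(DY\otimes\TC(MU))$. So the image of $\eta f$ vanishes in $\pi_0\fil^1$, and hence in $\pi_0\gr^1$. That last image is $(U(\eta a),U(\eta b))$. This proves the first claim for both $k=4n$ and $k=4n+2$.
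\end{proof}

\subsection{The main theorem.}
\begin{theorem}\label{main thm}
The kernel of $U:\Ext^{2,2w}\to H^2(\ZZ_p(w)(MU))$ is as follows.
\begin{description}
\item[If $p=2$ and $w\geq 5$ is odd] it has order two and is generated by $\eta\ab_{w-1}$.
\item[In all other cases] it is zero.
\end{description}
In particular, at every prime, $U$ is injective on the subgroup spanned by the divided $\beta$-elements.
\end{theorem}
\begin{proof}
By Proposition \ref{prop upper}, the kernel lies in the group generated by $\eta\ab_{w-1}$. This group is zero if $p$ is odd or $w=3$. For $p=2$ and $w$ even, apply Proposition \ref{prop odd}. For $p=2$ and $w\geq5$ odd, apply Proposition \ref{prop even}. The last assertion follows from the direct sum decomposition in \cref{sec anss}.
\end{proof}

\begin{corollary}\label{main cor}
Let $x\in\pi_d\Sph_{(p)}$ have Adams-Novikov filtration exactly $2$. If $p=2$ and $8\mid d$, assume also that $x-\eta\rho_{d-1}$ has filtration exactly $2$. Then $x$ has nonzero image in $\TC(MU)$ and $\TC(BP)$, and hence in $K(MU)$ and $K(BP)$. This applies to:
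\begin{itemize}
\item every class detected by a nonzero combination of divided $\beta$-elements;
\item every class of Kervaire invariant one;
\item Mahowald's classes $\eta_j\in\pi_{2^j}\Sph$ \cite{Mah}, for $j\geq4$.
\end{itemize}
\end{corollary}
\begin{proof}
Write $d=2w-2$. The class $x$ lifts to $\fil^w\Sph$ and is represented by a nonzero permanent cycle $\bar x\in\Ext^{2,2w}$. Suppose that $U(\bar x)=0$. By Theorem \ref{main thm}, $p=2$ and $\bar x=\eta\ab_{w-1}$ with $w-1\geq 4$ even. By Proposition \ref{prop even} we then have $4\mid w-1$, so that $8\mid d$ and $\bar x$ represents $\eta\rho_{d-1}$. This case was excluded. So $U(\bar x)\neq0$, and Observation \ref{obs trunc} shows that $x$ is nonzero in $\pi_d\TC(MU)$.

There are maps of $E_2$-rings $MU_{(p)}\to BP\to MU_{(p)}$ \cite{CM}. So $\TC(MU)$ and $\TC(BP)$ detect the same elements.

For the first listed family, use the last assertion of Theorem \ref{main thm}. For the other two, recall that Adams-Novikov filtration is at most Adams filtration, and that it is at least $2$ in positive even degrees. Kervaire classes have Adams filtration $2$ and degree congruent to $2$ modulo $4$. The class $\eta_j$ has Adams filtration $2$, while $\eta\rho_{2^j-1}$ has Adams filtration at least $3$ for $j\geq4$. So both $\eta_j$ and $\eta_j-\eta\rho_{2^j-1}$ have Adams-Novikov filtration $2$.
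\end{proof}

\section{Two undetected classes on the $3$-line.}\label{sec three}

Let $p$ be odd and let $\ell$ be the connective Adams summand. Hahn, Raksit and Wilson \cite[\S 6]{HRW} calculate the cohomology of $\ZZ_p(*)(\ell)/(p,v_1,v_2)$. We need only that it vanishes above degree $3$, that $H^0$ is concentrated in weight $0$, and that $H^3$ is concentrated in weight $p^2+p$.

\begin{lemma}\label{lem ell}
The group $H^s(\ZZ_p(w)(\ell))$ vanishes if $s>3$, and also if $s=3$ and $w<p^2+p$. Moreover $\pi_{2w-3}\fil^w\TC(\ell)\cong H^3(\ZZ_p(w)(\ell))$.
\end{lemma}
\begin{proof}
We first check that $\ZZ_p(w)(\ell)=0$ for $w<0$. Let $B$ be a term in the \v{C}ech nerve of a cyclotomic cover, and let $t\in\pi_{-2}B^{h\TT}$ be an orientation. In negative degrees $\can$ is an isomorphism, and $\pi_{2w}B^{h\TT}=t^{-w}\pi_0B^{h\TT}$. Now $\varphi(t)$ is a multiple of the $p$-series $[p](t)$. So $\varphi(t)\in tJ$ and $\varphi(J)\subseteq J$, where $J$ is the kernel of $\pi_0(B^{h\TT})^\wedge_p\to\pi_0B/p$. Hence $\can^{-1}\varphi$ is topologically nilpotent in negative degrees, and $\varphi-\can$ is invertible there.

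The two vanishing statements now follow from the long exact sequences for $v_2$, $v_1$ and $p$, by induction on $w$ and $p$-completeness. They show that $\gr^i\TC(\ell)$ is $(2i-3)$-connective. By completeness $\fil^{w+1}\TC(\ell)$ is $(2w-1)$-connective, which gives the last statement.
\end{proof}

At every odd prime $\alpha_1\beta_1\in\pi_{2p^2-5}\Sph$ is nonzero. At $p=3$ the class $\alpha_1\beta_2\in\pi_{29}\Sph$ is nonzero, and up to sign it is detected by $\gamma_1\in\Ext^{3,32}$, the image of $v_3$ under the connecting maps for $v_2$, $v_1$ and $p$. See \cite[Chapter 5 and Appendix 3]{Rav}.

\begin{theorem}\label{thm 3-line}
The class $\alpha_1\beta_1$ at any odd prime, and the class $\gamma_1=\pm\alpha_1\beta_2$ at $p=3$, map to zero in $\TC(BP)$ and $\TC(MU)$.
\end{theorem}
\begin{proof}
As in Corollary \ref{main cor}, it suffices to treat $BP$. There is a ring map $BP\to MU_{(p)}\to\ell$ \cite{CM}, \cite[\S 6]{HRW}. It is surjective on homotopy, and we choose the generators $v_2,v_3,\dots$ in its kernel. Let $\Phi$ be the fiber of $\TC(BP)\to\TC(\ell)$, which is $(2p^2-1)$-connective.

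The class $\alpha_1\beta_1$ lifts to $\fil^{p^2-1}\Sph$, so it vanishes in $\TC(\ell)$ by Lemma \ref{lem ell}. Since $\pi_{2p^2-5}\Phi=0$, it vanishes in $\TC(BP)$.

Now let $p=3$. The class $v_3$ has positive weight, so it maps to zero in $H^0$ of $\ZZ_3(*)(\ell)/(3,v_1,v_2)$. Naturality of the connecting maps gives $U_\ell(\gamma_1)=0$. By Lemma \ref{lem ell}, $\alpha_1\beta_2$ vanishes in $\TC(\ell)$. So its image in $\TC(BP)$ lifts to some $y\in\pi_{29}\Phi$.

The Whitehead filtrations of $BP$ and $\ell$ give $\Phi$ a complete filtration \cite[Appendix A]{AMMN}, \cite[\S 4]{AKB}. Its $j$th quotient is the $p$-completion of $\Sigma(W_j)_{h\TT}$, where $W_j$ is the piece of grading $j$ in the fiber of $\THH(\pi_*BP)\to\THH(\pi_*\ell)$. Since $W_j$ is $2j$-connective, only $j\leq14$ contributes to $\pi_{29}$.

In that range the fiber is linear in $v_2$, hence induced from the trivial subgroup of $\TT$. The quotients therefore have homotopy
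\[ \Sigma\,\THH_*(\ZZ)\otimes\ZZ_3[v_1]\otimes\Lambda(\sigma v_1)\cdot v_2, \]
with $|v_1|=4$, $|\sigma v_1|=5$ and $|v_2|=16$. Through degree $12$, the $3$-local groups $\THH_*(\ZZ)$ are nonzero only in degrees $0$, $5$ and $11$. So the only contribution in degree $29$ is $\ZZ_3\cdot\Sigma v_1^3v_2$, and $\pi_{29}\Phi$ is a cyclic $\ZZ_3$-module.

This module contains the class $[1+v_1^3v_2]$, whose trace in $\pi_{29}\THH(BP)^\wedge_3\otimes\QQ$ is nonzero by Lemma \ref{lem sigma}. So the rational trace is injective on $\pi_{29}\Phi$. The trace of $y$ is torsion, and hence $y=0$.
\end{proof}

\appendix
\section{Appendix on covers of the Rees algebra.}\label{sec appendix}

We prove Proposition \ref{prop cover}, with the notation of \cref{sec rees}. References \eqref{h1}--\eqref{h3} are to \cref{sec hrw}. We use three covers. By \eqref{h1}, any two covers of the same ring give quasi-isomorphic complexes $\pi_{2i}B^\bullet$, through the maps to their tensor product. If both covers are graded, these quasi-isomorphisms respect the grading.

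\subsection{A cover of finite type.}
Put $Y=\tilde R\otimes MU$. The algebra $\pi_*Y$ is generated over $MU_*[z]$ by elements of positive degree, finitely many in each degree. For such a generator $y\in\pi_{2d}Y$, the class $1+y$ extends to a map of spectra $\Sigma^{2d}MU\to gl_1Y$, since $MU$ has even cells and $Y$ is even. Following \cite{HRW}, let $W$ be the product of the corresponding spaces $\Omega^\infty\Sigma^{2d}MU$. We obtain an $E_\infty$-map
\[ S=\Sph[z]\otimes MU\otimes\Sph[W]\longrightarrow Y \]
which is surjective on homotopy. By Wilson's theorem \cite{Wil}, $\pi_*S$ is polynomial over $MU_*[z]$, with finitely many generators in each degree.

By \eqref{h2}, the map $A\to B'=\THH(Y/S)$ is a cover. Its homotopy is flat over $\pi_*Y$, and hence over $\ZZ[z]$. Each homotopy group of each term in its \v{C}ech nerve is finitely generated over $\ZZ[z]$. We draw two conclusions.
\begin{itemize}
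\item The cohomology groups of $\gr^iA$ are finitely generated $\ZZ[z]$-modules.
\item Every cover $B$ of $A$ has homotopy flat over $\ZZ[z]$, because $\pi_*(B\otimes_AB')$ is faithfully flat over both $\pi_*B$ and $\pi_*B'$.
\end{itemize}

\subsection{A graded cyclotomic cover.}
Forget the grading for a moment. By \eqref{h3}, $\THH(\tilde R)$ has a connective cyclotomic cover. Base change along the cyclotomic eff map $\THH(\Sph[z])\to\Sph[z]$ gives a connective cyclotomic cover $A\to B$.

To restore the grading, adjoin a variable $\zeta$ of grading one and homotopical degree zero, with $\varphi(\zeta)=\zeta^p$. Let $B[\zeta^{\pm1}]$ be graded by powers of $\zeta$ alone. The coaction $A\to A[\zeta^{\pm1}]$, which sends $A_j$ to $A_j\zeta^j$, is a map of graded cyclotomic $E_\infty$-rings. It is eff, since it differs from the standard inclusion by an automorphism of the target. The composite
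\[ A\to A[\zeta^{\pm1}]\to B[\zeta^{\pm1}] \]
is thus a graded cyclotomic cover. Let $C^\bullet$ be its \v{C}ech nerve. Each $C^n$ is a cover of $A$, so its homotopy is flat over $\ZZ[z]$. Consequently $C^\bullet/z$ is even and torsion-free. It is the \v{C}ech nerve of a graded cover of $\THH(\bar R)$, and $D_j(i)=\pi_{2i}(C^\bullet/z)_j$.

\subsection{A cover of the special fiber.}
Let the polynomial generators $x_e$ of $\pi_*R$ have degrees $2d_e$. Periodic complex bordism gives an $E_\infty$-map $\ZZ\to\mathrm{Pic}(MU)$ with $1\mapsto\Sigma^2MU$. The Thom spectrum of $\bigoplus_e\mathbb{N}\to\ZZ\to\mathrm{Pic}(MU)$, where the $e$th generator goes to $d_e$, is a graded $E_\infty$-$MU$-algebra $P$. It has $\pi_*P=MU_*[x_e]$, with $x_e$ in grading $d_e$.

Graded $E_\infty$-rings whose $j$th piece is concentrated in degree $2j$ for all $j$ are determined by their homotopy rings. So truncating each $P_j$ gives a graded $E_\infty$-map $P\to\bar R$. By \eqref{h2},
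\[ \THH(\bar R)\longrightarrow\THH(\bar R\otimes MU/P\otimes MU) \]
is a graded cover. Every term of its \v{C}ech nerve is of finite type and vanishes in negative gradings. In grading $j\geq0$ it is $2j$-connective, with bottom homotopy group $\pi_{2j}R$. This proves (a). In grading $0$ we obtain the \v{C}ech nerve of a cover of $\THH(\ZZ)$, which proves the second half of (d).

\subsection{The remaining statements.}
The group $H^0(D_j(i))$ is torsion-free, so (b) may be checked rationally. By \eqref{h2}, $\THH(\bar R)\otimes\QQ\to\bar R\otimes\QQ$ is a cover. The homotopy of its \v{C}ech nerve is the cobar complex of a divided power coalgebra on classes of grading $d_e$ and degree $2d_e+2$. Thus $H^q(D_j(i))\otimes\QQ$ vanishes unless $i=j+q$, in which case it is the piece of grading $j$ in $\Omega^q_{\pi_*R\otimes\QQ}$. The operator $\sigma$ is the de Rham differential. This proves (b).

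By (a), the map $z:E_{j+1}(i)\to E_j(i)$ is a quasi-isomorphism for $j>i$. The graded $\ZZ[z]$-module $\bigoplus_jH^q(E_j(i))$ is finitely generated, and $z$ has grading $-1$, so this module vanishes for large $j$. This proves (c).

Finally, $C^\bullet[z^{-1}]_0$ is the \v{C}ech nerve of a cover of $A/(z-1)=\THH(R)$. So the composite
\[ \gr^i\THH(R)[-2i]\to E_0(i)\to\operatorname{colim}_{j\to-\infty}E_j(i) \]
is an equivalence. The second map is an equivalence by (a). This proves the first half of (d). \qed

\end{document}
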